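\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{{\mathbb{P}^n}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Optimal rank bounds for the stability of instanton sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a locally-free instanton sheaf $E$ of rank $2\le r\le 2n-3$ on $\pn$ is stable if and only if $H^0(E)=H^0(E^*)=0$, and that this criterion fails in rank $2n-2$ for every $n\ge3$. For singular instanton sheaves we find the optimal bounds, for semistability and for stability, in terms of the codimension of the singular locus. The criteria hold on every smooth projective variety of Picard number one.
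\end{abstract}

\tableofcontents

\section*{Introduction}

Linear monads are a basic source of vector bundles on projective varieties, and a first question about a bundle so obtained is whether it is stable. We consider this question for the following class of sheaves. Let $X$ be a smooth projective variety of dimension $n\ge2$ and Picard number one, with an ample and globally generated line bundle $\oh(1)$.

\begin{definition}
An {\em instanton sheaf} of rank $r$ and charge $c$ on $X$ is a torsion-free sheaf $E$ which is the cohomology of a monad
$$0\to\oh(-1)^{\oplus c}\to\oh^{\oplus r+2c}\to\oh(1)^{\oplus c}\to0 .$$
For $1\le k\le n$, we say that $E$ is {\em locally-free in codimension $k$} if its singular locus has codimension at least $k+1$.
\end{definition}

The values $k=1,2,n$ correspond to torsion-free, reflexive and locally-free instanton sheaves. On $\pn$ these are the instanton sheaves introduced by Jardim \cite[Proposition 2 and Theorem 3]{J}. They include the mathematical instanton bundles of Okonek and Spindler \cite{OS}, for which $n$ is odd and $r=n-1$.

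The main theorem of \cite{J}, Theorem 15 there, states that an instanton sheaf on $\pn$ is semistable if it is reflexive with $r\le n+1$, or locally-free with $r\le 2n-1$. Jardim and Mir\'o-Roig \cite{JMR} extended the locally-free case to varieties with cyclic Picard group. They left as conjectures the reflexive case and the torsion-free case with $r\le n$; the latter already appears for $\pn$ in \cite[Example 3]{J}.

Stability is more delicate, since the exterior powers of an instanton bundle often have sections, and then Hoppe's criterion does not apply. Ancona and Ottaviani \cite{AO} proved it for special symplectic instanton bundles and for all mathematical instanton bundles on $\PP^5$. The question for arbitrary instanton bundles of the minimal rank $n-1$ is raised in \cite{AO,J} for projective spaces and in \cite{CMR} for quadrics. Jardim, Maican and Tikhomirov \cite[Theorem 4]{JMT} settled both slope and Gieseker stability for rank $2$ instanton sheaves on $\PP^3$.

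We determine the exact range of ranks in which global sections are the only obstruction to stability. For an instanton sheaf $E$ of rank $r\ge2$ on $X$ which is locally-free in codimension $k$, we prove (Theorem \ref{main}):
\begin{itemize}
\item if $r\le n+k-1$, then $E$ is semistable;
\item if $r\le\max\{n,n+k-3\}$, then $E$ is stable if and only if $H^0(E^*)=H^0(E^{**})=0$.
\end{itemize}
On $\pn$ both bounds are optimal, for every $n\ge3$ and every $k$ (Theorem \ref{sharp}). The first statement proves the two conjectures of \cite{JMR}. The second is the principal result. For locally-free sheaves it decides stability in all ranks up to $2n-3$, with no hypothesis on the charge, the splitting type or the generality of the monad.

Section \ref{s1} collects standard facts on monads. Section \ref{s2} contains the main step: a saturated subsheaf of degree zero and rank at most $n-2$ in a Steiner bundle is trivial. Its determinant is a sum of wedge products of global sections, and the Atiyah class then forces its second Chern character to have degree zero. In Section \ref{s3} we deduce the statements above, together with a criterion for Gieseker stability. The examples showing that the bounds are optimal are built in Section \ref{s4}.

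\paragraph{Notation.}
The ground field is $\C$. We put $h=c_1(\oh(1))$ and $\deg F=c_1(F)\cdot h^{n-1}$. Unless Gieseker is named, (semi)stability means slope (semi)stability with respect to $h$. A subsheaf is saturated if the quotient is torsion-free, and a sheaf is trivial if it is isomorphic to some $\oh^{\oplus q}$. We write $\PP(V)$ for the space of lines in $V$.

\section{Monads}\label{s1}

Consider a linear monad on $X$,
\begin{equation}\label{monad}
0\to V\otimes\oh(-1)\stackrel{\alpha}{\longrightarrow}W\otimes\oh
\stackrel{\beta}{\longrightarrow}U\otimes\oh(1)\to0 .
\end{equation}
Thus $\alpha$ is injective as a map of sheaves, $\beta$ is surjective, and $\beta\alpha=0$. The singular locus of its cohomology $E$ is the set of points $x$ where $\alpha(x)$ is not injective. The sheaf $E$ is torsion-free, respectively reflexive, exactly when this set has codimension at least $2$, respectively $3$ \cite[Proposition 4]{JMR}.

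When $U=0$ the cohomology is called a {\em Steiner sheaf}, or a {\em Steiner bundle} if it is locally-free. Every monad gives rise to two Steiner sheaves. Put $S=\coker\alpha$ and $K=\ker\beta$, so that
\begin{equation}\label{display}
0\to E\to S\to U\otimes\oh(1)\to0,\qquad
0\to V\otimes\oh(-1)\to K\to E\to0 .
\end{equation}
Then $S$ is a Steiner sheaf with the same singular locus as $E$, and $E$ is saturated in it. Moreover $K^*=\coker\beta^*$ is always a Steiner bundle. If $G$ is a torsion-free quotient of $K$, then $G^*$ is saturated in $K^*$, because $K^*/G^*$ embeds in the dual of $\ker(K\to G)$.

By a {\em section} of a complex of the shape (\ref{monad}) we mean a nonzero $w\in W$ with $\beta(x)w=0$ for all $x$. A {\em cosection} is a nonzero $\varphi\in W^*$ with $\varphi\alpha(x)=0$ for all $x$. Since $H^0(\oh(-1))=H^1(\oh(-1))=0$, we have $H^0(E)=H^0(K)$ and $H^0(K^*)=W^*$. Hence $H^0(E)=0$ if and only if the monad has no sections, and $H^0(E^*)=0$ if and only if it has no cosections.

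The exterior powers of a Steiner bundle $S=\coker\alpha$ have the standard resolution
\begin{equation}\label{res}
0\to C_q\to\cdots\to C_1\to C_0\to\Lambda^qS\to0,\quad
C_j=\mathrm{Sym}^jV\otimes\Lambda^{q-j}W\otimes\oh(-j).
\end{equation}
The complex $C_\bullet$ is defined for any map $\alpha$, and its formation commutes with pull-back.

We will also need the following result of Simpson \cite[Theorem 2]{S}, taken with zero Higgs field. The last assertion is due to Mehta and Ramanathan \cite{MR}.

\begin{theorem}\label{simpson}
Let $F$ be a semistable reflexive sheaf on a smooth polarized projective variety of dimension $n$, with $\ch_1(F)\cdot h^{n-1}=\ch_2(F)\cdot h^{n-2}=0$. Then $F$ is a successive extension of stable vector bundles with vanishing rational Chern classes. Such stable bundles admit flat unitary connections.
\end{theorem}

\section{Subsheaves of Steiner sheaves}\label{s2}

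This section is devoted to the following statement.

\begin{theorem}\label{steiner}
Let $S$ be a Steiner sheaf on $X$ which is locally-free in codimension $k$, and let $F\subset S$ be a saturated subsheaf of rank $q\ge1$.
\begin{enumerate}
\item[(i)] If $q\le k-1$, then $\deg F\le0$, and $\det F\simeq\oh$ in case of equality.
\item[(ii)] If $q\le k-2$ and $\deg F=0$, then $F$ is trivial.
\end{enumerate}
\end{theorem}

Part (i) follows from the resolution (\ref{res}), as in the work of Bohnhorst and Spindler \cite{BS} and in \cite{J,JMR}. For $S=T_\pn(-1)$, part (ii) is a statement about distributions of degree zero; compare de Medeiros' classification of linear locally decomposable forms \cite{Me}. The general case rests on two lemmas.

Recall that a vector bundle $T$ on a smooth variety has an Atiyah class $\at(T)\in H^1(\sEnd(T)\otimes\Omega^1)$, see \cite{At} and \cite[Section 10.1]{HL}. It vanishes for trivial bundles and commutes with all morphisms of vector bundles. Composing endomorphisms and wedging forms, we obtain classes
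$$\at^2(T)\in H^2(\sEnd(T)\otimes\Omega^2),\qquad
\tau(T)=\operatorname{tr}\at^2(T)\in H^2(\Omega^2).$$
The class $\tau$ is additive in exact sequences and compatible with pull-back. On a projective variety it is a fixed nonzero multiple of $\ch_2(T)$.

\begin{lemma}\label{atiyah}
Let $\iota:F\to S$ and $\epsilon:W\otimes\oh\to S$ be morphisms of vector bundles on a smooth variety, not necessarily complete, and let $q=\rk F$. Suppose that
$$\omega=\Lambda^q\iota(\sigma)=\Lambda^q\epsilon(w)\in H^0(\Lambda^qS)$$
for some $\sigma\in H^0(\Lambda^qF)$ and $w\in\Lambda^qW$. Then $\omega\otimes\tau(F)=0$ in $H^2(\Lambda^qS\otimes\Omega^2)$.
\end{lemma}

\begin{proof}
Endomorphisms of a bundle $T$ act on $\Lambda^qT$ as derivations. Let $\delta_T\in H^2(\sEnd(\Lambda^qT)\otimes\Omega^2)$ be the image of $\at^2(T)$ under this action.

For a morphism $\phi:T\to T'$ we have $\at^2(T')\circ\phi=\phi\circ\at^2(T)$ in $H^2(\sHom(T,T')\otimes\Omega^2)$. Apply to this equality the $\oh$-linear map $\sHom(T,T')\to\sHom(\Lambda^qT,\Lambda^qT')$ which sends $\psi$ to
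$$t_1\wedge\dots\wedge t_q\longmapsto
\sum_{i=1}^q\phi t_1\wedge\dots\wedge\psi t_i\wedge\dots\wedge\phi t_q .$$
The result is $\delta_{T'}\circ\Lambda^q\phi=\Lambda^q\phi\circ\delta_T$.

Taking $\phi=\epsilon$ gives $\delta_S(\omega)=0$, because $\delta_{W\otimes\oh}=0$. On the other hand, an endomorphism of $F$ acts on $\Lambda^qF$ by its trace, so $\delta_F=\tau(F)$. Taking $\phi=\iota$ therefore gives $\delta_S(\omega)=\omega\otimes\tau(F)$.
\end{proof}

The bound on the rank enters through the second lemma.

\begin{lemma}\label{detect}
Let $Y$ be a smooth projective variety of dimension $k$ with an ample and globally generated line bundle $\oh(1)$. Let $S=\coker\alpha$ be a Steiner bundle on $Y$, let $1\le q\le k-2$, and let $\omega\in H^0(\Lambda^qS)$ be the image of a nonzero $w\in\Lambda^qW$. If $\gamma\in H^2(\Omega^2_Y)$ and $\omega\otimes\gamma=0$ in $H^2(\Lambda^qS\otimes\Omega^2_Y)$, then $\gamma\cdot h^{k-2}=0$.
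\end{lemma}

\begin{proof}
Put $p=k-2$, and let $\pi:Y\to P$ be the morphism to a projective space defined by $|\oh(1)|$. The map $\alpha$ is the pull-back of a matrix of linear forms on $P$. The dual of the complex $C_\bullet$ attached to this matrix is a complex on $P$,
$$C^0\to C^1\to\cdots\to C^q,\qquad
C^j=(\mathrm{Sym}^jV\otimes\Lambda^{q-j}W)^*\otimes\oh_P(j).$$
We need no exactness on $P$. By (\ref{res}), the complex $\pi^*C^\bullet$ is a right resolution of $\Lambda^qS^*$.

By Bott's formula \cite[p.~8]{OSS}, $H^i(\Omega^p_P(j))=0$ whenever $i,j\ge1$. Since $q\le p$, this gives
$$H^{p+1-j}(C^j\otimes\Omega^p_P)=0\quad\text{for }1\le j\le q .$$
Hence $\mathbb{H}^{p+1}(C^{\ge1}\otimes\Omega^p_P)=0$, and the natural map
$$\mathbb{H}^p(C^\bullet\otimes\Omega^p_P)\to H^p(C^0\otimes\Omega^p_P)
=\Lambda^qW^*\otimes H^p(\Omega^p_P)$$
is surjective.

Choose $\lambda\in\Lambda^qW^*$ with $\lambda(w)=1$, and lift $\lambda\otimes c_1(\oh_P(1))^p$ to hypercohomology. Pull the lift back to $Y$, using $\pi^*\Omega^p_P\to\Omega^p_Y$. We obtain a class
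$$\eta\in\mathbb{H}^p(\pi^*C^\bullet\otimes\Omega^p_Y)=H^p(\Lambda^qS^*\otimes\Omega^p_Y)$$
whose image in $\Lambda^qW^*\otimes H^p(\Omega^p_Y)$ is $\lambda\otimes h^p$. Its contraction with $\omega$ is therefore $\lambda(w)h^p=h^p$. Pairing $\eta$ with $\omega\otimes\gamma=0$ yields $h^p\cdot\gamma=0$ in $H^k(\Omega^k_Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steiner}]
In both parts $k\ge2$. So $S$ is reflexive, and so is its saturated subsheaf $F$. In particular, the singular locus of $F$ has codimension at least $3$.

Let $Y\subset X$ be the intersection of $n-k$ general members of a very ample system $|\oh(d)|$; if $k=n$, then $Y=X$. The variety $Y$ is smooth of dimension $k$ and misses the singular locus of $S$, so $S|_Y$ is a Steiner bundle. Let $Y^\circ$ be the set of points of $Y$ at which $F$ is locally-free. Its complement has codimension at least $3$ in $Y$, and the map $\iota:F|_{Y^\circ}\to S|_{Y^\circ}$ is generically injective. Put $D=\det F$. Then $\Lambda^q\iota$ extends to a nonzero section
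$$\omega\in H^0(Y,\Lambda^qS\otimes D^{-1}).$$

(i) Suppose that $\deg F\ge0$. As $X$ has Picard number one, $D(j)$ is ample for $j\ge1$. Since $q\le k-1$, Kodaira's theorem gives $H^j(Y,D^{-1}(-j))=0$ for $1\le j\le q$. Cutting (\ref{res}) into short exact sequences, we find that
\begin{equation}\label{onto}
\Lambda^qW\otimes H^0(Y,D^{-1})\to H^0(Y,\Lambda^qS\otimes D^{-1})
\end{equation}
is surjective. Thus $D^{-1}|_Y$ has a nonzero section. Its degree is not positive, so it is trivial and $\deg F=0$. By the Lefschetz theorem $\operatorname{Pic}X\to\operatorname{Pic}Y$ is injective, hence $D\simeq\oh$.

(ii) By (i) we may fix a trivialization of $D$. By (\ref{onto}), $\omega$ is the image of a nonzero $w\in\Lambda^qW$.

Take a finite locally-free resolution of $F$ on $X$. Let $\gamma\in H^2(Y,\Omega^2_Y)$ be the alternating sum of the classes $\tau$ of its terms, restricted to $Y$. This is a fixed nonzero multiple of $\ch_2(F)|_Y$. The resolution is locally split wherever $F$ is locally-free, so it stays exact on $Y^\circ$, and $\gamma|_{Y^\circ}=\tau(F|_{Y^\circ})$. By Lemma \ref{atiyah}, $\omega\otimes\gamma$ vanishes on $Y^\circ$.

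The local cohomology of a vector bundle on $Y$ with supports in $Y\setminus Y^\circ$ vanishes in degrees at most $2$. Hence the restriction map
$$H^2(Y,\Lambda^qS\otimes\Omega^2_Y)\to H^2(Y^\circ,\Lambda^qS\otimes\Omega^2_Y)$$
is injective, and $\omega\otimes\gamma=0$ on $Y$. Lemma \ref{detect} now gives $\gamma\cdot h^{k-2}=0$, that is,
$$\ch_2(F)\cdot h^{n-2}=0 .$$

Saturated subsheaves of $F$ are saturated in $S$, so $F$ is semistable by (i). By Theorem \ref{simpson}, it is a successive extension of flat unitary bundles. The Kodaira--Nakano theorem gives $H^1(X,F^*(-1))=0$, so the inclusion $F\subset S$ lifts to an injection $F\to W\otimes\oh$. Composing with a suitable projection $W\to\C^q$, we get a map of vector bundles $F\to\oh^{\oplus q}$ which is generically an isomorphism. Its determinant is a nonzero constant, so it is an isomorphism.
\end{proof}

\begin{remark}
The hypothesis on the Picard number cannot be omitted from Theorem \ref{steiner}. Take $(\PP^1)^n$ with $\oh(1,\dots,1)$. Let $V$ and $W$ be the spaces of binary forms of degrees $v-1$ and $v+n-1$, and let $\alpha$ be multiplication by a product of $n$ linear forms. Evaluation at the zero of the first one is a surjection $S\to\oh(v+n-1,0,\dots,0)$. Its kernel has rank $n-1$ and degree $(n-1)!\,(n-1)(v-1)$, which is positive for $v\ge2$.
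\end{remark}

\section{Stability of instanton sheaves}\label{s3}

Theorem \ref{steiner} restricts the ways in which an instanton sheaf of any rank can be destabilized.

\begin{proposition}\label{subquot}
Let $E$ be an instanton sheaf on $X$ which is locally-free in codimension $k$, and let
$$0\to F\to E\to G\to0$$
be an exact sequence of nonzero torsion-free sheaves.
\begin{enumerate}
\item[(i)] If $\rk F\le k-1$ or $\rk G\le n-1$, then $\deg F\le0$, and $\det F\simeq\oh$ in case of equality.
\item[(ii)] If $\deg F=0$ and $\rk F\le k-2$, then $F$ is trivial.
\item[(iii)] If $\deg F=0$ and $\rk G\le n-2$, then $G^*$ is trivial, and $G^{**}/G$ is supported in codimension at least $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{display}), $F$ is saturated in the Steiner sheaf $S$, and $G^*$ is saturated in the Steiner bundle $K^*$. They have the same determinant. Theorem \ref{steiner}, applied to both, gives everything except the assertion on $G^{**}/G$.

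In case (iii), put $p=\rk G$. The subsheaf $G^*\subset K^*$ is spanned by a $p$-dimensional subspace $B\subset H^0(K^*)=W^*$. The transposed map $K\to G^{**}$ has image $G$, and it fails to be surjective at $x$ exactly when $\beta(x)^*U^*\cap B\ne0$. The morphism
$$X\times\PP(U^*)\to\PP(W^*),\qquad (x,[\lambda])\mapsto[\lambda\beta(x)]$$
is finite, since the hyperplane bundle pulls back to the ample bundle $\oh(1,1)$. So the preimage of $\PP(B)$ has dimension at most $p-1\le n-3$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be an instanton sheaf of rank $r\ge2$ on $X$ which is locally-free in codimension $k$.
\begin{enumerate}
\item[(i)] If $r\le n+k-1$, then $E$ is semistable.
\item[(ii)] If $r\le\max\{n,n+k-3\}$, then $E$ is stable if and only if
$$H^0(E^*)=H^0(E^{**})=0 .$$
\end{enumerate}
In particular, a locally-free instanton sheaf of rank $2\le r\le 2n-3$ is stable if and only if its monad has neither sections nor cosections.
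\end{theorem}

\begin{proof}
Let $F\subset E$ be saturated with $0<\rk F<r$, and put $G=E/F$. If $r\le n+k-1$, then $\rk F\le k-1$ or $\rk G\le n-1$. So $\deg F\le0$ by Proposition \ref{subquot}, which proves (i).

In the range of (ii), $E$ is semistable by (i). We claim that
\begin{equation}\label{dich}
\deg F=0\quad\Longrightarrow\quad \rk G\le n-2\ \text{ or }\ F^{**}\text{ is trivial}.
\end{equation}
Indeed, suppose that $\deg F=0$ and $\rk G\ge n-1$. If $r\le n+k-3$, then $\rk F\le k-2$ and $F$ is trivial. If $r\le n$, then $\rk F=1$ and $\rk G=n-1$, so $F^{**}=\det F\simeq\oh$.

If $E$ is not stable, there is such an $F$ of degree zero. In the first case of (\ref{dich}), $G^*$ is a trivial subsheaf of $E^*$. In the second, $F^{**}$ is a trivial subsheaf of $E^{**}$. Conversely, if $E$ is stable, then $E^*$ and $E^{**}$ are stable of degree zero and rank at least $2$, so they have no nonzero sections.
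\end{proof}

The proof also describes the sheaves in this range which are not stable.

\begin{corollary}
In the range of Theorem \ref{main}(ii), at most one factor of a Jordan--H\"older filtration of $E$ has nontrivial double dual.
\end{corollary}

\begin{proof}
If there were two, apply (\ref{dich}) to a step $F$ of the filtration lying between them. One of $F^{**}$ and $G^{**}$ is trivial. The double duals of Jordan--H\"older factors do not depend on the filtration \cite[Section 1.6]{HL}, so all factors on that side have trivial double dual, a contradiction.
\end{proof}

\begin{example}
Let $r=2a$ be even, with $n-1\le r\le 2n-3$. Choose any subspace $A\subset H^0(\oh_{\PP^1}(a)^{\oplus2})$ of dimension $n+1$ which generates $\oh_{\PP^1}(a)^{\oplus2}$. Put
$$V=H^0(\oh_{\PP^1}(c-1)),\qquad W=H^0(\oh_{\PP^1}(a+c-1)^{\oplus2}),$$
and define $\alpha$ on $\PP(A)=\pn$ by multiplication. For a general functional $\lambda$, the form $\lambda(f_1g_2-f_2g_1)$ on $W$ is symplectic, and each $\alpha(x)V$ is isotropic. Taking $\beta=\alpha^*$, we get a self-dual locally-free instanton sheaf of rank $r$ and charge $c$; it is a restriction of a special symplectic instanton bundle on $\PP^{2a+1}$. By Theorem \ref{main}, it is stable exactly when $A\otimes V\to W$ is surjective. This holds for all large $c$.
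\end{example}

\paragraph{Gieseker stability.}
Here cosections play no role.

\begin{theorem}\label{gieseker}
Let $E$ be an instanton sheaf of rank $r$ and charge $c>0$ on $X$ which is locally-free in codimension $k$. Suppose that $r\le n-1$, or that $k\ge2$ and $r\le\max\{n,n+k-3\}$. Then $E$ is Gieseker stable if $H^0(E)=0$, and it is not Gieseker semistable otherwise.
\end{theorem}

\begin{proof}
For a sheaf $F$ of positive rank with $\ch_1(F)=0$, the Riemann--Roch theorem gives
\begin{equation}\label{rr}
\frac{\chi(F(t))}{\rk F}=\chi(\oh(t))
+\frac{\ch_2(F)\cdot h^{n-2}}{\rk F}\,\frac{t^{n-2}}{(n-2)!}+\text{lower terms}.
\end{equation}
Since $\ch_2(E)=-c\,h^2$, any subsheaf $\oh\subset E$ violates Gieseker semistability.

Now assume that $H^0(E)=0$. As $E$ is semistable, we only have to test saturated subsheaves $F$ of degree zero with $0<\rk F<r$. The quotient $G=E/F$ has rank at most $n-2$. This is clear if $r\le n-1$. Otherwise $E$ and $F$ are reflexive, and it follows from (\ref{dich}) and $H^0(F)=0$. By Proposition \ref{subquot}(iii), $\ch_1(G)=\ch_2(G)=0$. Thus $\ch_1(F)=0$ and $\ch_2(F)=-c\,h^2$. Since $-c/\rk F<-c/r$, formula (\ref{rr}) shows that $F$ has smaller reduced Hilbert polynomial than $E$.
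\end{proof}

In the minimal rank the conditions on sections hold automatically. On $\pn$ the next statement is due to Fl\o ystad \cite{F} and Jardim \cite[Proposition 11]{J}.

\begin{proposition}\label{h0}
An instanton sheaf $E$ of rank $r\ge1$ and positive charge on $X$ has $r\ge n-1$. If $r=n-1$, then $H^0(E)=0$.
\end{proposition}

\begin{proof}
A quotient of $K$ of positive rank and negative degree has rank at least $n$. To see this, divide by the torsion, which does not increase the degree, and apply Theorem \ref{steiner}(i) to the dual.

Let $V'\subset V$ be a hyperplane. The quotient of $K$ by $V'\otimes\oh(-1)$ has rank $r+1$ and first Chern class $-h$, so $r+1\ge n$. A nonzero section of $E$ lifts to $K$. Dividing by it as well, we get a quotient of rank $r$ and first Chern class $-h$, so that $r\ge n$.
\end{proof}

\begin{corollary}
Every instanton sheaf of rank $n-1$ and positive charge on $X$ is Gieseker stable. If it is locally-free, it is stable.
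\end{corollary}

\begin{proof}
Rank one sheaves are stable in both senses. In higher rank, combine Proposition \ref{h0} with Theorems \ref{main} and \ref{gieseker}, noting that the dual of a locally-free instanton sheaf is the cohomology of the dual monad.
\end{proof}

On $\pn$, the instanton condition amounts to the vanishing of finitely many groups $H^i(E(-1)\otimes\Omega^j(j))$, by the proof of \cite[Theorem 3]{J}. So the instanton sheaves of rank $n-1$ and charge $c>0$ form an open subscheme of the moduli space of Gieseker stable sheaves. In particular their moduli space is quasi-projective, as predicted at the end of \cite{J}.

\section{Sharpness of the bounds}\label{s4}

In this section $X=\pn$.

\begin{theorem}\label{sharp}
Let $n\ge3$ and $1\le k\le n$. Among the instanton sheaves on $\pn$ which are locally-free in codimension $k$, there exist:
\begin{enumerate}
\item[(i)] a sheaf of rank $n+k$ which is not semistable;
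\item[(ii)] a sheaf $E$ of rank $\max\{n,n+k-3\}+1$ which is not stable, although $H^0(E^*)=H^0(E^{**})=0$.
\end{enumerate}
\end{theorem}

Examples as in (i) are given in \cite{J} for $k=1,2,n$. For (ii) with $k=n$ odd, one can take the direct sum of two nullcorrelation bundles. In the other cases we glue two complexes so that each repairs the degeneracies of the other. The pieces are provided by the following lemma.

\begin{lemma}\label{block}
For every $m\ge3$ there is a monad (\ref{monad}) on $\PP^m$ with cohomology of rank $m-1$, where $\dim V=\dim U$ is $1$ for $m$ odd and $2$ for $m$ even, with the following properties.
\begin{enumerate}
\item[(a)] It has neither sections nor cosections.
\item[(b)] The set $Z_\alpha=\{(x,[v])\in\PP^m\times\PP(V)\mid\alpha(x)v=0\}$ is finite, and empty if $m$ is odd.
\item[(c)] For a vector space $B$ of dimension $1$ or $2$, there is a map $b:W\otimes\oh\to B\otimes\oh(1)$ with $b\alpha=0$ such that
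$$Z_b=\{(x,[\lambda])\in\PP^m\times\PP(B^*)\mid\lambda b(x)\in\beta(x)^*U^*\}$$
has dimension at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (c) for $\dim B=2$, since one component of $b$ then serves for $\dim B=1$.

For $m$ odd, take the monad of a nullcorrelation bundle $N$. Properties (a) and (b) are clear. The maps $W\otimes\oh\to\oh(1)$ which kill $\alpha$ are the sections of $\Omega^1(2)$, and these generate its quotient $N^*(1)$. The set $Z_b$ is the zero locus of the section of $N^*(1)\boxtimes\oh_{\PP^1}(1)$ induced by $b$. For general $b$ it has dimension at most $(m+1)-(m-1)=2$.

Now let $m=2s$ with $s\ge2$. Write $s-2=d_1+d_2$ with $d_1,d_2\ge0$ and $|d_1-d_2|\le1$. Let $R$ be the space of pairs of polynomials in $t$ of degrees at most $(d_1,d_2)$, and let $R'$ be the corresponding space for $(d_1+1,d_2+1)$. Their dimensions are $s$ and $s+2$. Let $V$ be the space of polynomials of degree at most $1$, and fix distinct numbers $t_0,\dots,t_s$. Put
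$$\PP^m=\PP(\C^{s+1}\oplus R),\qquad W=\C^{s+1}\oplus R',\qquad
\alpha(z,f)v=\big((z_jv(t_j))_j,\,vf\big).$$
Note that $\dim W=m+3$. If $v\ne0$ and $\alpha(z,f)v=0$, then $f=0$ and $z_jv(t_j)=0$ for all $j$. So $Z_\alpha$ consists of $s+1$ points, which gives (b). The vectors $\alpha(z,f)v$ span $W$, so there are no cosections.

Let $M$ be the space of tuples $y=(y_0,\dots,y_s)$ of linear forms on $\C^2$, and put $e=\dim\PP(M)=2s+1$. Each $y\in M$ defines a map $\rho_y:W\otimes\oh\to\oh(1)$ by
$$\rho_y(z,f)(w,g)=\sum_{j=0}^s y_j\big(w_jf(t_j)-z_jg(t_j)\big).$$
One has $\rho_y\alpha=0$. Moreover, $\rho_y(z,f)=0$ if and only if $\rho_y(z,0)=\rho_y(0,f)=0$. We claim that the sets
$$I_1=\{([z],[y])\mid\rho_y(z,0)=0\},\qquad I_2=\{([f],[y])\mid\rho_y(0,f)=0\}$$
have dimension at most $e-2$.

The points $[z]$ with exactly $i$ nonzero coordinates, $1\le i\le s+1$, form a set of dimension $i-1$. For such $z$, the number of linear conditions on $y$ is the rank of the evaluation of $R'$ at $i$ points. This rank is $\min\{2i,s+2\}\ge i+1$. The points $[f]$ vanishing at exactly $i$ of the $t_j$ form a set of dimension at most $s-1-i$, and each imposes $s+1-i$ conditions on $y$. The claim follows in both cases.

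Choose general two-dimensional subspaces $U^*,B^*\subset M$, and let $\beta$ and $b$ be the corresponding maps. By the claim, the line $\PP(U^*)$ misses the images of $I_1$ and $I_2$, so $\beta$ is surjective. We obtain an instanton sheaf of rank $m-1$ and charge $2$. It has no sections by Proposition \ref{h0}, which completes (a).

Also by the claim, the parts $I_1'$ and $I_2'$ of $I_1$ and $I_2$ lying over the general three-space $\PP(U^*\oplus B^*)$ have dimension at most $1$. Consider
$$I=\{([z,f],[y])\in\PP^m\times\PP(U^*\oplus B^*)\mid\rho_y(z,f)=0\}.$$
The loci $f=0$ and $z=0$ in $I$ are $I_1'$ and $I_2'$. The rest maps to $I_1'\times I_2'$ with fibres of dimension at most $1$. Hence $\dim I\le3$. Since $Z_b$ is the image of $I$ under projection from $\PP(U^*)$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $S_k$ be the cokernel of the map $\oh(-1)\to\oh^{\oplus k+1}$ given by $x_0,\dots,x_k$. Then $S_k\oplus\Omega^1_\pn(1)$ is an instanton sheaf of rank $n+k$ and charge $1$, locally-free in codimension $k$. Its subsheaf $S_k$ has degree $1$.

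(ii) The example for $k=3$ also serves for $k=1,2$, so assume that $3\le k\le n$. Let $(\alpha_2,\beta_2)$ be the monad of Lemma \ref{block} for $m=n$, with spaces $V_2,W_2,U_2$. Let $(\alpha_1,\beta_1)$ be the dual of the monad for $m=k$, with spaces $V_1,W_1,U_1$. We regard it as a complex on $\pn$ whose entries involve only $k+1$ independent linear forms. Let $L$ be the common zero locus of these forms, which is empty if $k=n$. Neither complex has sections or cosections, and $\alpha_1(x)$ is injective for $x\notin L$.

By property (b), the set
$$Z=\{(x,[\lambda])\in\pn\times\PP(U_1^*)\mid\lambda\beta_1(x)=0\}$$
is the union of $L\times\PP(U_1^*)$ and, for $k$ even, finitely many sets $\PP^{n-k}\times\{\mathrm{pt}\}$ in $\pn\times\PP^1$. Thus it has codimension at least $k+1\ge4$. Property (c) for the second complex gives a map $b:W_2\otimes\oh\to U_1\otimes\oh(1)$ with $b\alpha_2=0$ and $\dim Z_b\le3$. Move the first complex by a general automorphism of $\pn$, and compose $b$ with a general automorphism of $U_1$. By Kleiman's theorem on general translates \cite{K}, we then have
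\begin{equation}\label{disj1}
Z\cap Z_b=\emptyset .
\end{equation}

We also need a map $a:V_2\otimes\oh(-1)\to W_1\otimes\oh$ with $\beta_1a=0$. Unless $k=n$ is even, take $a=0$. If $k=n$ is even, let $a^*$ be the map given by (c) for the monad $(\beta_1^*,\alpha_1^*)$, with $B=V_2^*$, composed with a general automorphism of $V_2^*$. The set $Z_{\alpha_2}$ is finite and $\dim Z_{a^*}\le3<n+1$. So our general choices also give
\begin{equation}\label{disj2}
Z_{\alpha_2}\cap Z_{a^*}=\emptyset\quad\text{in }\pn\times\PP(V_2).
\end{equation}

On the direct sums of the spaces of the two complexes, put
$$\alpha=\begin{pmatrix}\alpha_1&a\\0&\alpha_2\end{pmatrix},\qquad
\beta=\begin{pmatrix}\beta_1&b\\0&\beta_2\end{pmatrix}.$$
Then $\beta\alpha=0$. If $(\lambda,\mu)\beta(x)=0$, then $\lambda\beta_1(x)=0$ and $\lambda b(x)+\mu\beta_2(x)=0$. By (\ref{disj1}) we get $\lambda=0$, and then $\mu=0$. So $\beta$ is surjective.

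If $k<n$, then $\alpha(x)$ is injective outside the union of $L$ and a finite set, which has codimension $k+1$. If $k=n$, it is injective everywhere. This is clear for $n$ odd. For $n$ even, $\alpha(x)(v_1,v_2)=0$ forces $v_2=0$ by (\ref{disj2}), and then $v_1=0$.

The cohomology $E$ is therefore an instanton sheaf of rank $(k-1)+(n-1)$ which is locally-free in codimension $k$; in particular it is reflexive. By the triangular form of $\alpha$ and $\beta$, the monad has neither sections nor cosections, so $H^0(E^*)=H^0(E^{**})=0$. Finally, let $E_2$ be the cohomology of $(\alpha_2,\beta_2)$. Projection onto the second complex gives an exact sequence
$$E\to E_2\to\coker\beta_1 ,$$
and $\coker\beta_1$ is supported in codimension at least $k\ge3$. Hence $E$ has a torsion-free quotient of rank $n-1<\rk E$ and degree zero, and it is not stable.
\end{proof}

\end{document}
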